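\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Cp{\mathbb{C}_p}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\BP{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\calF{\mathcal{F}}
\newcommand\calP{\mathcal{P}}
\newcommand\calS{\mathcal{S}}
\newcommand\calU{\mathcal{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
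\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Second-order theta functions on Mumford curves]{Second-order theta functions on Mumford curves:\\ $p$-adic heights and model-free quadratic Chabauty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the quadratic Chabauty method at a prime of Mumford reduction, working with the Schottky group in place of equations for the curve. The main tool is a theta product whose exponents grow linearly along the group. We show that it uniformizes the lift of the curve to the Poincar\'e torsor, and that it can be computed in polynomial time. This gives closed formulas for the quadratic Chabauty functions, for the local heights at all other Mumford primes, and for Chow--Heegner points. The formulas hold for every Mumford curve and every $p$, and they do not require the logarithm of the period matrix to be invertible. For pointed curves of genus $g\ge4$ whose Jacobian is geometrically simple, with real multiplication and rank at most $g$, we also eliminate the Mordell--Weil generators and the global heights: local data alone define a finite set that contains all rational points with at most one exception, up to the hyperelliptic involution.
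\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Mumford \cite{Mum72}, a curve $C$ of genus $g\ge2$ with split degenerate reduction over a $p$-adic field is a quotient $\Omega/W$, where $W$ is a Schottky group and $\Omega\subset\BP^1$. Manin and Drinfeld \cite{MD73} expressed the Jacobian $J$ and the Abel--Jacobi map through infinite products over $W$. Thus the integrals used in the method of Chabauty and Coleman are visible on $\Omega$.

That method needs the Mordell--Weil rank to be less than $g$, which typically fails for Atkin--Lehner quotients of modular and Shimura curves. Quadratic Chabauty \cite{BD18,BDMTV19} goes further by bringing in $p$-adic heights, but it normally starts from equations for the curve. For a Shimura curve, equations are hard to find, whereas a uniformizing group comes directly from a quaternion algebra. Kaya, Masdeu, M\"uller and van der Put \cite[\S1]{KMMP26} therefore proposed to look for a model-free quadratic Chabauty method based on $p$-adic uniformization.

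We construct such a method. There are two tasks:
\begin{enumerate}
\item to obtain the local functions of quadratic Chabauty from $W$;
\item to remove the global input, namely generators of $J(\Q)$ and their heights, which are also usually found from equations.
\end{enumerate}

\subsection{Previous work}
Morrison and Ren \cite{MR15} gave algorithms for fundamental domains and periods of Schottky groups. Masdeu and Xarles \cite{MX26} found a polynomial-time iteration for theta products; our Algorithm~\ref{A:theta} adapts their idea. In \cite{KMMP26} these products are used to compute abelian integrals and, through Werner's formula \cite{Wer96}, Schneider heights of divisors with disjoint support. The height algorithm assumes that the logarithm of the period matrix is invertible.

Edixhoven and Lido \cite{EL23} interpreted quadratic Chabauty as a lift of $C$ to the Poincar\'e torsor, and we follow this point of view. Besser, M\"uller and Srinivasan \cite{BMS25} gave a version that allows bad reduction at $p$, in terms of Vologodsky integrals. Local heights away from $p$ were determined by Betts and Dogra \cite{BeD19}; see \cite{ADK26} for $X_0(N)^*$. For modular curves at primes of good reduction, there is recent work on avoiding equations by Hashimoto, Lido, Lombardo, Mascot and Parent \cite{HLLMP26} and by Leonhardt and Rendell \cite{LR26}. We know of no earlier method that starts from a Schottky group.

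\subsection{Second-order theta functions}
Let $w_1,\dots,w_g$ be free generators of $W$. Let $H=W^{\mathrm{ab}}$, write $\bar\gamma\in H$ for the class of $\gamma\in W$, and write $h_i$ for the coordinates of $h\in H$ in the basis $e_i=\bar w_i$. Fix points $z_0,x\in\Omega$ in different orbits. For $h\in H$ and $\beta\in\End(H)$, consider the products of cross ratios
\begin{equation}\label{E:products}
u_h(z)=\prod_{\gamma\in W}\prod_{i=1}^g(z,z_0;\gamma w_ix,\gamma x)^{h_i},\qquad
\Psi_\beta(z)=\prod_{\gamma\in W}\prod_{i=1}^g(z,z_0;\gamma w_ix,\gamma x)^{(\beta\bar\gamma)_i}.
\end{equation}
The first is the theta function of Manin and Drinfeld. We call the second a \emph{second-order theta function}, since its factors of automorphy are theta functions. Let $\|\beta\|\ge2$ bound the absolute values of the entries of $\beta$.

\begin{mainthm}\label{T:A}
Let $W\subset\PGL_2(K)$ be a Schottky group over a finite extension $K/\Q_p$. The product $\Psi_\beta$ converges to a meromorphic function on $\Omega$ that satisfies
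\begin{equation}\label{E:aut}
\Psi_\beta(wz)=\Psi_\beta(wz_0)\,u_{\beta\bar w}(z)\,\Psi_\beta(z)\qquad(w\in W).
\end{equation}
It has no zeros or poles if and only if $\tr\beta=0$. In that case, on a good fundamental domain it is a constant times an explicit rational function times $2g$ power series. These series can be computed modulo $\pi^N$ with $O\big(g^2(g+\log\|\beta\|)N^3\big)$ operations in $\O/\pi^N$, after $O(g^2)$ operations in $K$.
\end{mainthm}

\subsection{Rational points}
Now let $C/\Q$ be a curve of genus $g\ge2$ with a point $b\in C(\Q)$, and let $j\colon C\to J$ be the embedding with $j(b)=0$. We call $p$ a \emph{Mumford prime} if $C_K^{\mathrm{an}}\simeq\Omega/W$ for some finite extension $K/\Q_p$. Choose $z_0$ above $b$. Let $T=\Hom(H,\Gm)$ be the torus that uniformizes $J_K$, let $Q\colon H\times H\to K^\times$ be the period pairing, and let $u(z)\in T$ be the point $h\mapsto u_h(z)$.

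For $t\in T(K)$, define $\tau(t)\in H\otimes\Q$ by $(v\circ Q)(\tau(t),\cdot)=v\circ t$. For a homomorphism $\chi$ from $K^\times$ to a $\Q$-vector space, put
\begin{equation}\label{E:lambda}
\lambda_\chi(t,t',s)=\chi(s)-(\chi\circ t)(\tau(t'))-(\chi\circ t')(\tau(t))+(\chi\circ Q)(\tau(t),\tau(t')).
\end{equation}
Here all maps on $H$ are extended $\Q$-linearly. Call $\alpha\in\End(J)$ \emph{admissible} if it is fixed by the Rosati involution and has trace zero on $H$. For such $\alpha$, set
\begin{equation}\label{E:cF}
c_\alpha(w)=\frac{\Psi_\alpha(wz_0)^2}{Q(\bar w,\alpha\bar w)},\qquad
F_\alpha^\chi(z)=\lambda_\chi\big(u(z),\ \alpha(u(z))\,c_\alpha,\ \Psi_\alpha(z)^2\big).
\end{equation}
Let $r$ be the rank of $J(\Q)$ and let $\rho$ be the Picard number of $J$ over $\Q$. The admissible endomorphisms over $\Q$ have a basis $\alpha_1,\dots,\alpha_n$ with $n=\rho-1$. Write $F=(F^{\log}_{\alpha_1},\dots,F^{\log}_{\alpha_n})$, and write $I\colon J(K)\to K^g$ for the abelian logarithm.

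\begin{mainthm}\label{T:B}
Let $p$ be a Mumford prime of $C/\Q$.
\begin{enumerate}
\item Each $c_{\alpha_k}$ is a homomorphism $W\to K^\times$, and its image $Z_k\in J(K)$ lies in $J(\Q)$. The function $F$ descends to $C(K)$.
\item There are a biadditive pairing $\langle\cdot,\cdot\rangle$ on $J(\Q)$ and, for each prime $\ell\ne p$, a function $\nu_\ell\colon C(\Q_\ell)\to\Q^n$ with finite image, such that
\begin{equation}\label{E:main}
F(x)-\sum_{\ell\neq p}\nu_\ell(x)\log\ell=\big(\langle j(x),\alpha_kj(x)+Z_k\rangle\big)_{k=1}^n\qquad\text{for all }x\in C(\Q).
\end{equation}
If $C$ has good reduction at $\ell$, then $\nu_\ell=0$. If $\ell$ is a Mumford prime, then $\nu_\ell=(F_{\alpha_k}^{\ord_\ell})_k$, formed with the $\ell$-adic Schottky group.
\item If $r<g+\rho-1$, then eliminating $j(x)\in J(\Q)\otimes K$ from \eqref{E:main} and from the value $I(j(x))$ gives equations that cut out a finite subset of $C(K)$ containing $C(\Q)$.
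\end{enumerate}
\end{mainthm}

The left-hand side of \eqref{E:main} needs no correspondence on $C\times C$, no Hodge filtration and no Frobenius lift. An endomorphism enters \eqref{E:cF} only as an integer matrix. We write $\Upsilon\subset K^n$ for the finite set of sums $\sum_{\ell\ne p}\nu_\ell(x_\ell)\log\ell$ with $x_\ell\in C(\Q_\ell)$.

The right-hand side of \eqref{E:main} is still global. When there is real multiplication, we remove it by considering two rational points at once.

\begin{mainthm}\label{T:C}
Let $p$ be a Mumford prime of $C/\Q$. Suppose that $g\ge4$, that $J$ is geometrically simple, that $\End(J)\otimes\Q$ contains a totally real field of degree $g$, and that $r\le g$. Then the data
\[
W,\qquad z_0,\qquad \alpha_1,\dots,\alpha_{g-1}\in\End(H),\qquad\Upsilon
\]
determine, through the rank condition \eqref{E:rank}, a finite set $S\subset C(K)$ with the following property. The set $C(\Q)\setminus S$ is empty, a single point, or a pair of points exchanged by the hyperelliptic involution.
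\end{mainthm}

Neither a generator of $J(\Q)$, nor a global height, nor a rational point other than $b$ is used to define $S$. For $X_0^+(p)$ one has $\Upsilon=\{0\}$. For Atkin--Lehner quotients of Shimura curves of maximal level, every bad prime is a Mumford prime, so $\Upsilon$ also comes from Schottky groups; see \S\ref{S:examples}.

The finiteness statements rest on a result of Ax--Schanuel type, which we prove in \S\ref{S:Ax} by Ax's method \cite{Ax71}. Such results were brought into Chabauty--Kim theory by Dogra \cite{Dog24} and Hast \cite{Has21}. Rank conditions on the abelian integrals of several points appear in \cite{Dog22}.

\subsection{Limitations}
The condition $r<g+\rho-1$ is that of \cite{BD18}, and we do not improve it. As in other Chabauty methods, our finite sets may contain points that are not rational. We bound the cost of computing the functions, but not the precision needed to separate their zeros, and the algorithms have not been implemented. We avoid, and do not prove, the invertibility of $\log Q$ and the non-degeneracy of $p$-adic heights.

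\subsection{Notation}
Throughout, $p$ is any prime and $K/\Q_p$ is a finite extension with valuation ring $\O$, uniformizer $\pi$ and valuation $v$. We enlarge $K$ when convenient. The branch of the logarithm satisfies $\log p=0$. Curves are smooth, projective and geometrically integral. The cross ratio is
\[
(z,y;a,a')=\frac{z-a}{z-a'}\cdot\frac{y-a'}{y-a},
\]
where factors that contain $\infty$ are omitted. It is invariant under $\PGL_2$ and bimultiplicative in the divisors $z-y$ and $a-a'$.

\section{Schottky groups, Mumford curves and the Poincar\'e torsor}

This section collects known facts. Our references are \cite{GP80,FvdP04,BL91}.

\subsection{Schottky groups}\label{S:Schottky}
Let $W\subset\PGL_2(K)$ be a Schottky group of rank $g\ge2$, with set of ordinary points $\Omega$ and Mumford curve $C/K$. The group $W$ acts freely on $\Omega$, and $C(K)=\Omega(K)/W$. Every bounded analytic function on $\Omega$ is constant \cite[\S2.7]{FvdP04}.

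Let $a$ run through $\{\pm1,\dots,\pm g\}$ and put $w_{-i}=w_i^{-1}$. After changing the generators and the coordinate and enlarging $K$, there are balls $B_a=\{|z-o_a|<|d_a|\}$ with $o_a\in K$ and $d_a\in K^\times$, such that the closed balls $B_a^+=\{|z-o_a|\le|d_a|\}$ are disjoint and
\begin{equation}\label{E:pingpong}
w_a(\BP^1\setminus B_{-a})=B_a^+,\qquad w_a(\BP^1\setminus B^+_{-a})=B_a.
\end{equation}
See \cite[I.4]{GP80}, and \cite{MR15} for an algorithm. We call $\calF=\BP^1\setminus\bigcup_aB_a$ a \emph{good fundamental domain}. It is an affinoid whose translates cover $\Omega$. By \eqref{E:pingpong}, we have $\gamma\infty\in B_a$ whenever the reduced word $\gamma$ begins with $w_a$.

\subsection{Period lattice}\label{S:periods}
Fix $z_0\in\Omega(K)$ with image $b\in C(K)$. For $x,x'\in\Omega$, the functions $(z,z_0;\gamma x',\gamma x)$ tend to $1$ as $\gamma$ runs through $W$, uniformly on affinoids of $\Omega$ \cite[II.2]{GP80}. The function $u_h$ of \eqref{E:products} is invertible, independent of $x$ and multiplicative in $h$. It satisfies
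\[
u_h(wz)=Q(\bar w,h)\,u_h(z),
\]
where $Q$ is symmetric and bimultiplicative, and $Y=v\circ Q$ is positive definite. The forms $\omega_h=\dlog u_h$ identify $H\otimes K$ with the space of holomorphic differentials on $C$.

Put $q(h)=Q(h,\cdot)\in T(K)$. Then $J^{\mathrm{an}}=T/q(H)$, and $u\colon\Omega\to T$ lifts $j$ \cite[VI]{GP80}. As in \cite[\S6]{KMMP26}, the abelian logarithm $I\colon J(K)\to\Hom(H,K)$ is induced by
\begin{equation}\label{E:I}
t\longmapsto\log\circ\,t-(\log\circ\,Q)(\tau(t),\cdot).
\end{equation}

Let $\phi\colon J'\to J$ be a homomorphism of Jacobians of Mumford curves, and let $\phi^\dagger\colon J\to J'$ be its adjoint for the principal polarizations. Both lift to the tori, and both are determined by the maps they induce on the lattices. Using the same letters for all these maps, we have
\begin{equation}\label{E:adjoint}
(\phi t)(h)=t(\phi^\dagger h),\qquad Q(\phi h',h)=Q'(h',\phi^\dagger h),\qquad\tau(\phi t)=\phi\,\tau(t).
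\end{equation}

\subsection{The Poincar\'e torsor}\label{S:Poincare}
Let $\Theta\subset J$ be a theta divisor and let $m$ be the addition map. Let $\calP\to J\times J$ be the $\Gm$-torsor of $\O(\mathrm{pr}_1^*\Theta+\mathrm{pr}_2^*\Theta-m^*\Theta)$, rigidified at the origin. It is a biextension: it has a partial group law in each variable, and in particular a unit section over $\{0\}\times J$.

By \cite[\S2]{BL91}, $\calP^{\mathrm{an}}$ is the quotient of the trivial biextension $T\times T\times\Gm$ by the following action of $H\times H$:
\begin{equation}\label{E:action}
(h,h')\cdot(t,t',s)=\big(q(h)t,\ q(h')t',\ s\,t(h')\,t'(h)\,Q(h,h')\big).
\end{equation}
The signs can be checked on the section $\theta(t)\theta(t')/\theta(tt')$, where $\theta$ is the Riemann theta series. Every $K$-point of $\calP$ lifts to a $K$-point $(t,t',s)$.

\section{Second-order theta functions}

In this section we prove Theorem~\ref{T:A}.

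\subsection{Divisor and automorphy}

\begin{prop}\label{P:Psi}
Let $\beta\in\End(H)$ and $x\in\Omega(K)\setminus Wz_0$. Then $\Psi_\beta$ is meromorphic on $\Omega$, with $\Psi_\beta(z_0)=1$ and divisor $-(\tr\beta)\sum_{\gamma\in W}(\gamma x)$. It satisfies \eqref{E:aut}. If $\tr\beta=0$, then it does not depend on $x$.
\end{prop}

\begin{proof}
If $|f-1|<1$, then $|f^e-1|\le|f-1|$ for every $e\in\Z$. So the growth of the exponents is harmless: the factors of $\Psi_\beta$ tend to $1$ uniformly on affinoids. The product therefore converges and may be rearranged freely.

The point $\gamma x$ is the zero of the cross ratio indexed by $(\gamma w_i^{-1},i)$ and the pole of the one indexed by $(\gamma,i)$. Hence the order of $\Psi_\beta$ at $\gamma x$ is
\begin{equation}\label{E:trace}
\sum_{i=1}^g\Big(\big(\beta(\bar\gamma-e_i)\big)_i-(\beta\bar\gamma)_i\Big)=-\tr\beta.
\end{equation}
There are no other zeros or poles.

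Next, we have
\[
(wz,z_0;\gamma w_ix,\gamma x)=(wz_0,z_0;\gamma w_ix,\gamma x)\,(z,z_0;w^{-1}\gamma w_ix,w^{-1}\gamma x).
\]
In the second factor put $\gamma=w\delta$. The exponent becomes $(\beta\bar w)_i+(\beta\bar\delta)_i$, and \eqref{E:aut} follows.

Finally, replacing $x$ by $x'$ multiplies the cross ratio indexed by $(\gamma,i)$ by
\[
(z,z_0;\gamma w_ix',\gamma w_ix)\big/(z,z_0;\gamma x',\gamma x).
\]
By \eqref{E:trace}, it multiplies $\Psi_\beta$ by $\prod_\gamma(z,z_0;\gamma x',\gamma x)^{-\tr\beta}$.
\end{proof}

\subsection{The iterative algorithm}
Assume that $\tr\beta=0$ and that a good fundamental domain is given. Changing $z_0$ multiplies $\Psi_\beta$ and $u_h$ by constants. Working up to constants, we may therefore take $x=\infty$.

For a reduced word $\gamma\ne1$, let $\gamma^-$ be $\gamma$ with its last letter removed. Define
\[
\mu^{\beta,h}(\gamma)=
\begin{cases}
(\beta\overline{\gamma^-}+h)_i&\text{if }\gamma=\gamma^-w_i,\\
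-(\beta\bar\gamma+h)_i&\text{if }\gamma=\gamma^-w_i^{-1}.
\end{cases}
\]
The pairs $(\gamma,i)$ in \eqref{E:products} index the edges of the Cayley tree of $W$. Orienting each edge away from $1$ gives
\begin{equation}\label{E:edges}
\Psi_\beta(z)u_h(z)=\prod_{\gamma\ne1}(z,z_0;\gamma\infty,\gamma^-\infty)^{\mu^{\beta,h}(\gamma)}.
\end{equation}
If $\delta\neq1$ and the word $w_a\delta$ is reduced, then
\begin{equation}\label{E:shift}
\mu^{\beta,h}(w_a\delta)=\mu^{\beta,\,h+\beta\bar w_a}(\delta).
\end{equation}

The coordinate $y_a=d_a/(z-o_a)$ identifies $\BP^1\setminus B_a$ with the closed unit disc. Consider the multiplicative group
\[
\calU=1+\pi y\,\O[[\pi y]].
\]
Congruences in $\calU$ are meant coefficientwise, so modulo $\pi^N$ its elements are polynomials of degree less than $N$. If $\gamma$ begins with $w_a$ and has length at least $2$, then $\gamma\infty$ and $\gamma^-\infty$ are $K$-points of $B_a$. Hence
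\[
f_\gamma=\frac{z-\gamma\infty}{z-\gamma^-\infty}=\frac{1-\kappa y_a}{1-\kappa'y_a}\qquad\text{with }\kappa,\kappa'\in\pi\O.
\]
We view $f_\gamma$ as an element of $\calU$ in the variable $y=y_a$.

For $a'\ne-a$, let $\phi_{aa'}$ be the M\"obius function with $y_{a'}(w_a^{-1}z)=\phi_{aa'}(y_a(z))$. For $G\in\calU$ put
\[
\calS_{aa'}G=G(\phi_{aa'}(y))\big/G(\phi_{aa'}(0)).
\]

\begin{lemma}\label{L:contract}
The map $\calS_{aa'}$ is an endomorphism of $\calU$. If $G\equiv1\pmod{\pi^e}$, then $\calS_{aa'}G\equiv1\pmod{\pi^{e+1}}$. If $\delta$ begins with $w_{a'}$ and has length at least $2$, then $f_{w_a\delta}=\calS_{aa'}f_\delta$.
\end{lemma}

\begin{proof}
By \eqref{E:pingpong}, $w_a^{-1}$ maps $\BP^1\setminus B_a$ onto $B_{-a}^+$. This ball is disjoint from $B_{a'}^+=\{|y_{a'}|\ge1\}$, so $|\phi_{aa'}|<1$ on the closed unit disc. As $\phi_{aa'}$ is defined over $K$, it has the form $(\kappa_0+\kappa_1y)/(1-\kappa_2y)$ with all $\kappa_i\in\pi\O$. It thus lies in $\O[[\pi y]]$ and has all its coefficients in $\pi\O$. Since $G-1$ has no constant term, the first two assertions follow. The third is the invariance of the cross ratio:
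\[
f_{w_a\delta}(z)=(z,\infty;w_a\delta\infty,w_a\delta^-\infty)=f_\delta(w_a^{-1}z)\big/f_\delta(w_a^{-1}\infty).\qedhere
\]
\end{proof}

Let $G_a^{\beta,h}$ be the product of the $f_\gamma^{\,\mu^{\beta,h}(\gamma)}$ over all reduced words $\gamma$ of length at least $2$ that begin with $w_a$. It converges in $\calU$ by Lemma~\ref{L:contract}, and it is multiplicative in $(\beta,h)$. Let $R_a^{\beta,h}$ be the subproduct over the $2g-1$ words of length $2$. Separating the words of length $1$ in \eqref{E:edges}, we obtain on $\calF$
\begin{equation}\label{E:factor}
\Psi_\beta(z)u_h(z)=\text{const}\cdot\prod_{i=1}^g(z-w_i\infty)^{h_i}(z-w_i^{-1}\infty)^{\beta_{ii}-h_i}\cdot\prod_aG_a^{\beta,h}(y_a).
\end{equation}
By \eqref{E:shift} and Lemma~\ref{L:contract},
\begin{equation}\label{E:fixed}
G_a^{\beta,h}=R_a^{\beta,h}\prod_{a'\ne-a}\calS_{aa'}G_{a'}^{\beta,\,h+\beta\bar w_a}.
\end{equation}

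\begin{algorithm}[H]
\caption{\bf Computing second-order theta functions}\label{A:theta}
\KwIn{A good fundamental domain with its generators, a matrix $\beta$ of trace zero, and $N\ge1$.}
\KwOut{The series $G_a^0=G_a^{\beta,0}$ and $G_a^i=G_a^{0,e_i}$ for $1\le i\le g$, modulo $\pi^N$.}
\begin{enumerate}
\item Set $G_a^i=1$ for all $a$ and $0\le i\le g$.
\item Repeat $N-1$ times: compute $P_a^i=\prod_{a'\ne-a}\calS_{aa'}G^i_{a'}$ for all $a$ and $i$, and then set
\[
G_a^i=R_a^{0,e_i}P_a^i\quad(1\le i\le g),\qquad G_a^0=R_a^{\beta,0}P_a^0\prod_{i=1}^g(P_a^i)^{(\beta\bar w_a)_i}.
\]
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{T:A}]
In view of Proposition~\ref{P:Psi} and \eqref{E:factor}, it remains to analyze Algorithm~\ref{A:theta}. By \eqref{E:fixed}, the true series form a fixed point of the iteration. The initial values agree with them modulo $\pi$, and each round gains one power of $\pi$ by Lemma~\ref{L:contract}.

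Writing down the $\phi_{aa'}$ and the $f_\gamma$ of length $2$ takes $O(g^2)$ operations in $K$. Modulo $\pi^N$, substitution of $\phi_{aa'}$ is given by an $N\times N$ matrix, and all these matrices are found with $O(g^2N^3)$ operations. After that, a substitution, product or inverse costs $O(N^2)$ operations. Forming the $R_a$ takes $O(g^2\log\|\beta\|)$ such steps, and each round takes $O(g^3+g^2\log\|\beta\|)$.
\end{proof}

\begin{rk}\label{R:constants}
We may choose the lift $z_0$ of $b$ in $\calF$; then the constant in \eqref{E:factor} is fixed by the value $1$ at $z_0$. For $z=o_{-i}+d_{-i}$, both $z$ and $w_iz$ lie in $\calF$. The constants of automorphy are therefore obtained from
\[
Q(e_i,h)=\frac{u_h(w_iz)}{u_h(z)},\qquad\Psi_\beta(w_iz_0)=\frac{\Psi_\beta(w_iz)}{u_{\beta e_i}(z)\Psi_\beta(z)}.
\]
\end{rk}

\section{$p$-adic heights}

\subsection{Lifting the curve to the Poincar\'e torsor}
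Let $C/K$ be a Mumford curve and let $\alpha\in\End(J)$ be admissible. By \eqref{E:adjoint}, we have $(\alpha t)(h)=t(\alpha h)$ and $Q(\alpha h,h')=Q(h,\alpha h')$.

\begin{prop}\label{P:lift}
The map $c_\alpha$ of \eqref{E:cF} is a homomorphism, hence a point of $T(K)$. Let $Z_\alpha\in J(K)$ be its image. Then
\begin{equation}\label{E:lift}
z\longmapsto\big(u(z),\ \alpha(u(z))\,c_\alpha,\ \Psi_\alpha(z)^2\big)
\end{equation}
descends to a morphism $s_\alpha\colon C\to\calP$ that lies above $(j,\alpha j+Z_\alpha)$ and sends $b$ to the unit section. These two properties determine the pair $(Z_\alpha,s_\alpha)$. If $C$, $b$ and $\alpha$ are defined over $\Q$, then so are $Z_\alpha$ and $s_\alpha$.
\end{prop}

\begin{proof}
Let $w,w'\in W$ have classes $h,h'$. Taking $z=w'z_0$ in \eqref{E:aut} gives
\[
\Psi_\alpha(ww'z_0)=\Psi_\alpha(wz_0)\,\Psi_\alpha(w'z_0)\,Q(h',\alpha h).
\]
The symmetry of $\alpha$ gives
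\[
Q(h+h',\alpha(h+h'))=Q(h,\alpha h)\,Q(h',\alpha h')\,Q(h',\alpha h)^2.
\]
Hence $c_\alpha$ is a homomorphism.

Let $(t,t',s)$ be the value of \eqref{E:lift} at $z$. We have $s\ne0,\infty$ because $\tr\alpha=0$. Replacing $z$ by $wz$ multiplies $t$ by $q(h)$ and $t'$ by $q(\alpha h)$. By \eqref{E:aut}, it multiplies $s$ by
\[
\Psi_\alpha(wz_0)^2\,u_{\alpha h}(z)^2=u_{\alpha h}(z)\cdot u_{\alpha h}(z)c_\alpha(h)\cdot Q(h,\alpha h)=t(\alpha h)\,t'(h)\,Q(h,\alpha h).
\]
This is the action \eqref{E:action} of $(h,\alpha h)$. So \eqref{E:lift} descends to an analytic trivialization of $(j,\alpha j+Z_\alpha)^*\calP$, which is algebraic by rigid GAGA. Its value at $z_0$ is $(1,c_\alpha,1)$, which lies on the unit section.

For any $Z\in J$ we have
\[
(j,\alpha j+Z)^*\calP\simeq(j,\alpha j)^*\calP\otimes(j,Z)^*\calP,
\]
and $Z\mapsto(j,Z)^*\calP$ is an isomorphism $J\to\Pic^0(C)$. So $Z_\alpha$ is the only point for which the left-hand side is trivial: it is the preimage of the inverse of $(j,\alpha j)^*\calP$. In particular, it is rational over any field of definition of $C$, $b$ and $\alpha$. A line bundle on $C$ that becomes trivial over an extension field is trivial, and a trivialization is determined by its value at $b$. This proves the remaining claims.
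\end{proof}

Up to the sign convention for $\calP$, the map $s_\alpha$ is the lift of Edixhoven and Lido \cite{EL23}. The point $Z_\alpha$ is the Chow--Heegner point attached to $\alpha$ and $b$.

\subsection{Local heights}
Let $\chi$ be a homomorphism from $K^\times$ to a $\Q$-vector space. Following Mazur and Tate \cite{MT83}, a \emph{$\chi$-splitting} is a function $\lambda$ on $\calP(K)$ that is additive for both partial group laws and satisfies $\lambda(se)=\chi(s)+\lambda(e)$ for $s\in K^\times$.

\begin{lemma}\label{L:splitting}
Formula \eqref{E:lambda} defines a $\chi$-splitting of $\calP(K)$. For $\phi\colon J'\to J$ as in \S\ref{S:periods}, the canonical isomorphism of biextensions $(\phi\times1)^*\calP\simeq(1\times\phi^\dagger)^*\calP'$ respects these splittings.
\end{lemma}

\begin{proof}
The last three terms of \eqref{E:lambda} are biadditive in $(t,t')$, so we only need invariance under \eqref{E:action}. Since $\tau(q(h))=h$, the element $(h,0)$ changes the four terms by
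\[
\chi(t'(h)),\qquad-(\chi\circ Q)(h,\tau(t')),\qquad-\chi(t'(h)),\qquad(\chi\circ Q)(h,\tau(t')).
\]
These add up to zero. The case of $(0,h')$ is symmetric.

By \eqref{E:adjoint}, the rule $(\phi t,t',s)\mapsto(t,\phi^\dagger t',s)$ is compatible with \eqref{E:action} and preserves \eqref{E:lambda}. It induces an isomorphism of biextensions. There is only one such isomorphism, because invertible functions on $J'\times J$ are constant.
\end{proof}

Thus $F_\alpha^\chi=\lambda_\chi\circ s_\alpha$ is a function on $C(K)$.

\begin{rk}
If $\log\circ\,Q$ is non-degenerate, then
\[
\log s-(\log\circ\,t)\cdot(\log\circ\,Q)^{-1}\cdot(\log\circ\,t')
\]
is another splitting. It is the one behind the Schneider height used in \cite{Wer96,KMMP26}. Our splitting inverts the positive definite form $Y$ instead, so it always exists. Compare \cite{Wer98}.
\end{rk}

\subsection{Global heights}
Now let $C$ and $b$ be defined over $\Q$, and let $p$ be a Mumford prime. We use the following result of N\'eron; see \cite[\S\S1--2]{MT83}. For every prime $\ell$ there is a locally constant $\ord_\ell$-splitting $\lambda_\ell\colon\calP(\Q_\ell)\to\Q$, and it vanishes on $\calP(\Z_\ell)$ if $J$ has good reduction at $\ell$. This splitting is unique, because a locally constant biadditive map $J(\Q_\ell)^2\to\Q$ has finite image and so is zero.

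For $P,P'\in J(\Q)$, choose $e\in\calP(\Q)$ above $(P,P')$ and put
\[
\langle P,P'\rangle=\lambda_{\log}(e)-\sum_{\ell\ne p}\lambda_\ell(e)\log\ell\ \in K.
\]
The sum is finite, since $e$ is integral at almost all primes. The value does not depend on $e$, since $\log s=\sum_{\ell\ne p}\ord_\ell(s)\log\ell$ for $s\in\Q^\times$. The pairing is biadditive. By Lemma~\ref{L:splitting} and the uniqueness of $\lambda_\ell$, it satisfies
\begin{equation}\label{E:equiv}
\langle\phi P,P'\rangle=\langle P,\phi^\dagger P'\rangle\qquad(\phi\in\End(J)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:B}, parts (1) and (2)]
Part (1) follows from Proposition~\ref{P:lift} and Lemma~\ref{L:splitting}.

Put $\nu_\ell=(\lambda_\ell\circ s_{\alpha_k})_k$. This function is locally constant on the compact set $C(\Q_\ell)$, so it has finite image. For $x\in C(\Q)$, we may compute $\langle j(x),\alpha_kj(x)+Z_k\rangle$ with $e=s_{\alpha_k}(x)$. This gives \eqref{E:main}.

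Suppose that $C$ has a smooth proper model over $\Z_\ell$. Then $(j,\alpha_kj+Z_k)^*\calP$ extends to this model, and the divisor of the section $s_{\alpha_k}$ is a multiple of the special fibre. The multiple is zero because $s_{\alpha_k}(b)$ lies on the unit section. So $s_{\alpha_k}$ maps $C(\Q_\ell)$ into $\calP(\Z_\ell)$, and $\nu_\ell=0$.

Suppose that $\ell$ is a Mumford prime. Then the $\ell$-adic splitting \eqref{E:lambda} for $\chi=\ord_\ell$ is locally constant, so it restricts to $\lambda_\ell$. By the uniqueness in Proposition~\ref{P:lift}, the $\ell$-adic formula \eqref{E:lift} describes the same map $s_{\alpha_k}$.
\end{proof}

\section{Functional independence}\label{S:Ax}

We now show that the logarithms of the $u_h$ and the $\Psi_\beta$ satisfy no unexpected algebraic relations. In this section we work over $k=\Cp$, and we extend $h\mapsto\omega_h$ linearly to $H\otimes k$.

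\begin{lemma}\label{L:second}
There are meromorphic functions $\zeta_1,\dots,\zeta_g$ on $\Omega$ with $\zeta_i(wz)=\zeta_i(z)+(\bar w)_i$ for all $w\in W$. The forms
\[
\eta_i=d\zeta_i\qquad\text{and}\qquad\xi_\beta=\dlog\Psi_\beta-\sum_{i=1}^g\zeta_i\,\omega_{\beta e_i}
\]
are rational differentials on $C$. No nontrivial $k$-linear combination of the $\omega_{e_i}$ and the $\eta_i$ is exact on $C$.
\end{lemma}

\begin{proof}
By \eqref{E:aut}, we have $w^*\dlog\Psi_\beta=\dlog\Psi_\beta+\omega_{\beta\bar w}$. So we may take $\zeta_i=\dlog\Psi_\beta/\omega_{e_1}$ for the map $\beta\colon h\mapsto h_ie_1$. The forms $\eta_i$ and $\xi_\beta$ are then meromorphic and $W$-invariant, hence rational.

Suppose that $\omega_h+\sum a_i\eta_i=df$ with $f\in k(C)$, and put $G=f-\sum a_i\zeta_i$. Since $dG=\omega_h$, the function $G$ has no poles on $\Omega$. It is bounded on $\calF$, and
\[
|G(wz)-G(z)|=\Big|\sum_i a_i(\bar w)_i\Big|\le\max_i|a_i|.
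\]
So $G$ is bounded on $\Omega$, hence constant. It follows that $h=0$ and that all $a_i=0$.
\end{proof}

A \emph{formal arc} is a non-constant point of $\Omega(k[[\epsilon]])$. The pullback of an invertible function along a formal arc has a logarithm in $k[[\epsilon]]$.

\begin{prop}\label{P:Ax}
Let $\beta_1,\dots,\beta_n\in\End(H)$ be linearly independent and of trace zero. Consider $m$ formal arcs, where $m\in\{1,2\}$. If $m=2$, assume that $J_k$ is simple and that the images of the two arcs in $C$ do not differ by an automorphism of $C_k$. Then the $m(g+n)$ pullbacks of the functions $\log u_{e_i}$ and $\log\Psi_{\beta_l}$ generate a field of transcendence degree at least $m(g+n)-m+1$ over $k$.
\end{prop}

\begin{proof}
Let $\F=k((\epsilon))$ and $\partial=d/d\epsilon$. We work in the module $\Omega^1_{\F/k}$ of abstract K\"ahler differentials, and we write $\iota$ for contraction with $\partial$.

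Fix one arc. It embeds $k(C)$ in $\F$, so rational differentials on $C$ give elements of $\Omega^1_{\F/k}$. These elements are closed, and the wedge product of any two is zero. Write $L_h$, $\zeta_i$ and $\psi_l$ for the pullbacks to $\F$ of $\log u_h$, $\zeta_i$ and $\log\Psi_{\beta_l}$. Define
\begin{align*}
\theta_h&=dL_h-\omega_h,\qquad\qquad\theta_i'=d\zeta_i-\eta_i,\\
\theta_l''&=d\psi_l-\xi_{\beta_l}-\sum_i\zeta_i\,\omega_{\beta_le_i}-\sum_iL_{\beta_le_i}\,\theta_i'.
\end{align*}
Here $d$ is the universal derivation, so these elements need not vanish. By the chain rule, $\iota$ kills all of them. Moreover,
\begin{equation}\label{E:dtheta}
d\theta_h=d\theta_i'=0,\qquad d\theta_l''=-\sum_i\theta_{\beta_le_i}\wedge\theta_i'.
\end{equation}
Hence the Lie derivative $\iota d+d\iota$ kills all of them too.

Doing this for each arc, we obtain $m(2g+n)$ forms $\theta_{e_i},\theta_i',\theta_l''$. If some of them are linearly dependent over $\F$, then they are dependent over $k$. To see this, take a shortest relation, scale one coefficient to $1$, and apply the Lie derivative. We claim that all the forms are independent.

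\emph{Step 1: the forms $\theta_{e_i}$ and $\theta_i'$.}
A nontrivial $k$-linear relation among them reads $\chi_1+\dots+\chi_m=df$ with $f\in\F$. Here $\chi_1,\dots,\chi_m$ are combinations of the $\omega_{e_i}$ and $\eta_i$ on the respective copies of $C$, not all trivial. Let $\F_0\subset\F$ be the compositum of the $m$ copies of $k(C)$. Every derivation of $\F$ over $\F_0$ kills $f$, so $f$ is algebraic over $\F_0$. Taking a trace, we may assume that $f\in\F_0$.

If $\F_0$ is the function field of $C^m$, then restriction to general coordinate curves shows that each of $\chi_1,\dots,\chi_m$ is exact. This contradicts Lemma~\ref{L:second}.

Otherwise $m=2$, and $\F_0$ is the function field of a curve $V$ with two finite maps $p_1,p_2\colon V\to C$. The forms $\chi_1,\chi_2$ are of the second kind, and $p_1^*,p_2^*$ are injective on $H^1_{\mathrm{dR}}$. By Lemma~\ref{L:second}, the images of these two maps meet nontrivially. So the image $A$ of $\operatorname{Jac}(V)\to J\times J$ is a proper abelian subvariety. It surjects onto both factors and $J$ is simple, so both projections $A\to J$ are isogenies. Hence $p_1$ and $p_2$ pull back the holomorphic differentials of $C$ to the same space.

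Now $k(C)$ is generated by the functions $\omega/\omega'$ and $d(\omega/\omega')/\omega'$, with $\omega,\omega'$ holomorphic; the latter functions are needed only in the hyperelliptic case. So the two copies of $k(C)$ in $\F_0$ coincide. Then the arcs differ by an automorphism, contrary to our assumption.

\emph{Step 2: all the forms.}
Take a $k$-linear relation among all the forms. For each arc, let $a_l$ be the coefficient of $\theta_l''$ and put $\beta=\sum_la_l\beta_l$. Apply $d$ to the relation. By \eqref{E:dtheta}, the sum over the arcs of $\sum_i\theta_{\beta e_i}\wedge\theta_i'$ is zero. The forms of Step~1 are independent over $\F$, so $\beta=0$ for each arc. Thus all $a_l$ vanish, and Step~1 shows that the relation is trivial. This proves the claim.

Let $\F_1$ be generated over $\F_0$ by the elements $L_{e_i},\zeta_i,\psi_l$ of all arcs. Our forms lie in $\F\otimes_{\F_1}\Omega^1_{\F_1/k}$, which has dimension $\trdeg_k\F_1$. They lie in the kernel of $\iota$, which is nonzero on this space. Therefore
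\[
\trdeg_k\F_1\ge m(2g+n)+1.
\]
Discarding $\F_0$ and the $\zeta_i$ lowers the transcendence degree by at most $m+mg$.
\end{proof}

\section{Quadratic Chabauty}

We return to the setting of Theorem~\ref{T:B} and write $I(x)$ for $I(j(x))$. By compactness, $C(K)$ is covered by finitely many closed discs that lift to $\Omega$, and on which every $u_{e_i}$ and $\Psi_{\alpha_k}$ is a constant times a function congruent to $1$ modulo $\pi$. We call these the \emph{small discs}. On a small disc, $\tau(u(z))$ is constant and the logarithms of these functions are analytic. By \eqref{E:lambda} and \eqref{E:I}, the vector $(I,F)$ is there an invertible affine function of
\[
(\log u_{e_1},\dots,\log u_{e_g},\log\Psi_{\alpha_1},\dots,\log\Psi_{\alpha_n}).
\]
Hence Proposition~\ref{P:Ax} applies to the coordinates of $(I,F)$.

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~\ref{T:B}, part (3)]
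Consider the polynomial map
\[
J(\Q)\otimes K\to K^{g+n},\qquad P\mapsto\Big(I(P),\ \big(\langle P,\alpha_kP+Z_k\rangle\big)_k\Big).
\]
Since $r<g+n$, some nonzero polynomial $R$ vanishes on its image. By \eqref{E:main}, every rational point lies in
\[
\{x\in C(K):R(I(x),F(x)-\upsilon)=0\text{ for some }\upsilon\in\Upsilon\}.
\]
By Proposition~\ref{P:Ax} with $m=1$, the analytic function $R(I,F-\upsilon)$ is nonzero on each small disc. It therefore has finitely many zeros there.
\end{proof}

\subsection{Eliminating the global data}\label{S:RM}
Assume the hypotheses of Theorem~\ref{T:C}, and let $E$ be the totally real field. The division algebra $\End(J_{\Cp})\otimes\Q$ acts on the $g$-dimensional space $H\otimes\Q$, so it equals $E$. It follows that the Rosati involution is trivial, that $n=g-1$, and that the only possible nontrivial automorphism of $C_{\Cp}$ is a hyperelliptic involution.

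Enlarge $K$ so that $E$ has $g$ embeddings $\sigma\colon E\to K$. Choose an eigenbasis $(e_\sigma)$ of $H\otimes K$ and put $I_\sigma(P)=I(P)(e_\sigma)$. Then $I_\sigma(\phi P)=\sigma(\phi)I_\sigma(P)$ for $\phi\in\End(J)$. For a vector $X=(X_\sigma)$, define the $(g-1)\times g$ matrix
\[
M(X)=\Big(\sigma(\alpha_k)X_\sigma^2+I_\sigma(Z_k)X_\sigma\Big)_{k,\sigma}.
\]
Its coefficients come from local data, because $I(Z_k)$ is the value of \eqref{E:I} at $c_{\alpha_k}$. For $\upsilon,\upsilon'\in\Upsilon$, consider the following condition on a pair of points $(x,x')$:
\begin{equation}\label{E:rank}
\rank\begin{pmatrix}M(I(x))&F(x)-\upsilon\\ M(I(x'))&F(x')-\upsilon'\end{pmatrix}\le g.
\end{equation}
The matrix has $2g-2$ rows and $g+1$ columns.

\begin{lemma}\label{L:rational}
Either some $I_\sigma$ vanishes on $C(\Q)$, or every pair of rational points satisfies \eqref{E:rank} for some $\upsilon,\upsilon'\in\Upsilon$.
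\end{lemma}

\begin{proof}
Suppose that no $I_\sigma$ vanishes on $J(\Q)$. As $r\le g$, the $E$-vector space $J(\Q)\otimes\Q$ has dimension one. So each eigenspace of $E$ in $J(\Q)\otimes K$ is a line, and the $I_\sigma$ are coordinates on $J(\Q)\otimes K$. By \eqref{E:equiv}, distinct eigenspaces are orthogonal. Hence there is a vector $\kappa\in K^g$ with
\[
\langle P,P'\rangle=\sum_\sigma\kappa_\sigma I_\sigma(P)I_\sigma(P').
\]
For each $x\in C(\Q)$, equation \eqref{E:main} now reads $F(x)-\upsilon=M(I(x))\,\kappa$ with some $\upsilon\in\Upsilon$. So the last column in \eqref{E:rank} is a combination of the others.
\end{proof}

\begin{lemma}\label{L:dimension}
For $g\ge4$, the variety
\[
\mathcal D=\left\{(X,f,X',f')\in\mathbb A^{g}\times\mathbb A^{g-1}\times\mathbb A^{g}\times\mathbb A^{g-1}:\ \rank\begin{pmatrix}M(X)&f\\M(X')&f'\end{pmatrix}\le g\right\}
\]
has dimension at most $4g-4$.
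\end{lemma}

\begin{proof}
Let $\Delta\subset\mathbb A^{2g}$ be the locus where $M(X)$ and $M(X')$ have a common nonzero kernel vector. Let $\Delta_0$ be the corresponding locus for the quadratic parts of these matrices.

The matrix $(\sigma(\alpha_k))$ has rank $g-1$. Its kernel is spanned by $(1,\dots,1)$, because the $\alpha_k$ have trace zero. So at a point of $\Delta_0$ there are a vector $\kappa\ne0$ and scalars $a,a'$ with $\kappa_\sigma X_\sigma^2=a$ and $\kappa_\sigma X_\sigma'^{\,2}=a'$ for all $\sigma$. If $a=a'=0$, then $X_\sigma=X_\sigma'=0$ for some $\sigma$. Otherwise the vectors $(X_\sigma^2)$ and $(X_\sigma'^{\,2})$ are proportional, which is a condition of codimension $g-1$. Hence $\Delta_0$ has codimension at least $2$.

Suppose that $\Delta$ contains an irreducible hypersurface. Its equation divides all $g\times g$ minors of the stacked matrix, which have degree at most $2g$. The top-degree part of the equation then divides their parts of degree $2g$. These are the minors that define $\Delta_0$, so $\Delta_0$ contains a hypersurface, a contradiction. Thus $\dim\Delta\le2g-2$.

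The part of $\mathcal D$ above $\Delta$ has dimension at most $(2g-2)+(2g-2)$. Away from $\Delta$, the vector $(f,f')$ lies in a space of dimension $g$. That part therefore has dimension at most $3g\le4g-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Fix two small discs and $\upsilon,\upsilon'\in\Upsilon$. Over $\Cp$, condition \eqref{E:rank} defines a closed analytic subset of the product of the discs. This product is affinoid, so the subset has finitely many irreducible components. We claim that on each component, either one of $x,x'$ is constant, or $x'=\phi(x)$ for an automorphism $\phi$ of $C$.

Suppose that some component has neither property. It is then a curve or the whole product. In both cases it contains a formal arc on which both coordinates are non-constant and do not differ by an automorphism. For the whole product this is clear. For a curve, take the completed local ring at a smooth point; the affinoid domain of the component injects into it.

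Along this arc, the vector $(I(x),F(x)-\upsilon,I(x'),F(x')-\upsilon')$ lies on $\mathcal D$. By Lemma~\ref{L:dimension}, its coordinates have transcendence degree at most $4g-4$. By Proposition~\ref{P:Ax} with $m=2$ and $n=g-1$, they have transcendence degree at least $4g-3$. This contradiction proves the claim.

Now let the discs and $\upsilon,\upsilon'$ vary. Let $S\subset C(K)$ consist of
\begin{itemize}
\item the points that occur as a constant coordinate on some component, and
\item the zeros of $\prod_\sigma I_\sigma$.
\end{itemize}
The first set is finite because there are finitely many components. The second is finite by Proposition~\ref{P:Ax} with $m=1$.

Let $x,x'\in C(\Q)\setminus S$. No $I_\sigma$ vanishes at $x$, so by Lemma~\ref{L:rational} the pair $(x,x')$ lies on one of the components. Neither coordinate is constant on this component. By the claim, $x'=x$ or $x'$ is the hyperelliptic conjugate of $x$.
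\end{proof}

\begin{rk}\label{R:exception}
A second known rational point removes the exception, unless it lies in a finite set. Let $S_0\subset S$ consist of the zeros of $\prod_\sigma I_\sigma$ and the constant coordinates of components of positive dimension. Suppose that $x_1\in C(\Q)\setminus S_0$, and let $x\in C(\Q)$ be different from $x_1$ and its conjugate. Then $(x_1,x)$ lies on a component that is a point, or on which the second coordinate is constant. In both cases $x\in S$.
\end{rk}

\subsection{The algorithm}
The proofs give the following procedure for the equations that define $S$.

\begin{algorithm}[H]
\caption{\bf Model-free quadratic Chabauty equations}\label{A:QC}
\KwIn{For a curve as in Theorem~\ref{T:C}: the group $W$, a lift $z_0$ of $b$, the matrices $\alpha_k$, and the set $\Upsilon$. If all bad primes are Mumford primes, $\Upsilon$ may be replaced by the corresponding data at those primes.}
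\KwOut{Analytic equations that define the set $S$ of Theorem~\ref{T:C}.}
\begin{enumerate}
\item Find a good fundamental domain and move $z_0$ into it, using \cite{MR15}.
\item Compute the $u_{e_i}$ and the $\Psi_{\alpha_k}$ with Algorithm~\ref{A:theta}.
\item Compute $Q$ and the $c_{\alpha_k}$ as in Remark~\ref{R:constants}.
\item If $\Upsilon$ is not given, obtain it from Theorem~\ref{T:B}(2).
\item Expand $I$ and $F$ on the small discs, using \eqref{E:I} and \eqref{E:cF}.
\item Return $\prod_\sigma I_\sigma$ and the minors of size $g+1$ in \eqref{E:rank}, for all $\upsilon,\upsilon'\in\Upsilon$.
\end{enumerate}
\end{algorithm}

All proofs remain valid if $\Upsilon$ is replaced by a larger finite set. In Step~(4) one may therefore use all points over the field of uniformization. That step needs no iteration: the series in \eqref{E:factor} have absolute value $1$, so valuations can be read off from the rational factor.

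\section{Examples}\label{S:examples}

\begin{ex}[Local heights for irreducible reduction]
Let $a_1,b_1,\dots,a_g,b_g,z_0\in\O$ have distinct reductions, and let $0<|d_i|<1$. Define $w_i$ by
\[
\frac{w_iz-a_i}{w_iz-b_i}=d_i^2\,\frac{z-a_i}{z-b_i}.
\]
The balls of radius $|d_i|$ around $a_i$ and $b_i$ give a good fundamental domain. The reduction graph has one vertex and $g$ loops, of lengths $l_i=2v(d_i)$.

Let $\alpha$ be admissible. By \eqref{E:factor}, on $\calF$ we have
\[
v(u_{e_i}(z))=v(z-a_i)-v(z-b_i),\qquad v(\Psi_\alpha(z))=\sum_i\alpha_{ii}\,v(z-b_i).
\]
Remark~\ref{R:constants} gives $Y=\operatorname{diag}(l_1,\dots,l_g)$ and $v(\Psi_\alpha(w_iz_0))=0$. Hence $v(c_\alpha(w_i))=-\alpha_{ii}l_i$. With $\tau=\tau(u(z))$, formula \eqref{E:cF} becomes
\[
F_\alpha^v(z)=2v(\Psi_\alpha(z))-Y(\tau,\alpha\tau)-(v\circ c_\alpha)(\tau).
\]
If $v(z-a_i)=s$ or $v(z-b_i)=s$, with $0<s\le l_i/2$, we find in both cases
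\[
F_\alpha^v(z)=\alpha_{ii}\,\frac{s(l_i-s)}{l_i}.
\]
At all other points of $\calF$ the function vanishes. This is the piecewise quadratic behaviour described by Betts and Dogra \cite{BeD19}.
\end{ex}

\begin{ex}[The curves $X_0^+(p)$]
The curve $X_0^+(p)$ has good reduction away from $p$, and its Jacobian has purely toric reduction at $p$. So $p$ is a Mumford prime and $\Upsilon=\{0\}$. We take $b$ to be the cusp.

Suppose that $g\ge4$ and that the associated newforms make up one Galois orbit of analytic rank one. Then $J$ is geometrically simple \cite{Rib75}, and $r=g$ by \cite{GZ86,KL89}. By Theorem~\ref{T:C}, the Schottky group, a lift of the cusp and the Hecke matrices define a finite set that contains all rational points, with at most one exception up to automorphisms.
\end{ex}

\begin{ex}[Shimura curves]
Let $C$ be a quotient of the Shimura curve $X^D$ by a group of Atkin--Lehner involutions. Assume that $g\ge2$ and that $C$ has a rational point $b$. Then $C$ has good reduction away from $D$. By the theorem of \v Cerednik and Drinfeld, every $\ell\mid D$ is a Mumford prime. The Hecke operators give $\rho\ge g$, so Theorem~\ref{T:B}(3) applies whenever $r\le2g-2$.

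The quaternionic group that uniformizes $C$ at $\ell$ may have torsion. One then passes to a Schottky subgroup $W'$ of finite index, as in \cite{AM19}, which gives a cover $f\colon C'=\Omega'/W'\to C$. Choose $b'\in C'$ above $b$. If $\alpha$ is admissible on $J$, then $\alpha'=f^*\alpha f_*$ is admissible on $J'$, since its trace is $\deg f\cdot\tr\alpha=0$. Apply Lemma~\ref{L:splitting} with $\phi=f_*$. The uniqueness in Proposition~\ref{P:lift} then gives
\[
Z_{\alpha'}=f^*Z_\alpha,\qquad F^\chi_{\alpha'}=F_\alpha^\chi\circ f.
\]
So every term on the left-hand side of \eqref{E:main} is computed by theta products over quaternionic groups, and the curve $C'$ does not need a model over $\Q$.
\end{ex}

\end{document}
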